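\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\head}[1]{\vspace{0.6cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.4cm}}
\newcommand{\case}[1]{\medskip{\bf Case: #1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\bf Solving the Lorentz-Violating Dirac Dispersion Relation by Square Roots:\\ A Complete Classification}\\
\medskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We determine all coefficients in the fermion sector of the minimal Standard Model Extension (SME) for which the dispersion relation of a massive particle can be solved for the energy by square roots. The result is exact, and assumes only that the Lorentz-violating part of the Hamiltonian is uniformly smaller than the free energy. A solvable Hamiltonian has a biquadratic dispersion relation, a conserved operator of helicity type, or one of three block forms built from a quaternion. We give normal forms and energies in each case. We also find every Hamiltonian whose quartic is a product of two polynomials. The two families of Colladay, McDonald and Mullins are special biquadratic cases. Each is due to a discrete symmetry, but other biquadratic cases have no such symmetry.
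\end{quote}

\head{I. INTRODUCTION}

Small departures from Lorentz symmetry are among the few ways in which Planck-scale physics could become visible in the laboratory \cite{ks}. The Standard Model Extension (SME) collects these departures in an effective field theory \cite{ck}, and experimental bounds on its coefficients are compiled in \cite{tables}.

Exact calculations in the fermion sector begin with the dispersion relation. For the minimal SME this is a quartic whose covariant form is known \cite{kle,lehnert,kr}, as is its extension to operators of higher dimension \cite{km}. Its solutions in general involve cube roots and are hard to use. Colladay, McDonald and Mullins \cite{cmm} found two complementary sets of coefficients for which the quartic is a quadratic in $p_0^2$, and asked whether hidden symmetries are responsible. These and other tractable limits have since been applied to classical Lagrangians and Finsler geometry \cite{kr,cm,russell,rst}, to isotropic models \cite{schreck}, and to semimetals \cite{semimetal}. As far as we know, the existing results are all sufficient conditions, obtained by restricting the coefficients.

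Our goal is to give necessary and sufficient conditions, with all coefficients present at once. We list every Hamiltonian whose energies can be written with square roots, and we identify those for which the quartic is biquadratic and those for which it is reducible. The list contains large families in which the term linear in the energy does not vanish.

Several of our tools come from elsewhere. The isomorphism $su(4)\cong so(6)$ is classical and has been used to diagonalize four-band Hamiltonians, for example in \cite{yuan}. It turns the biquadratic condition into the vanishing of a Pfaffian. Complex skew $6\times6$ matrices of linear forms with vanishing Pfaffian were classified by B\"ohning and von Bothmer \cite{bb}, extending \cite{mm,comaschi}. The biquadratic part of our list is a real, four-variable version of their theorem, for which we give a short direct proof. The study of a determinant through the adjugate matrix is also standard \cite{kv}. What we believe to be new is the classification when the Pfaffian does not vanish, the classification of reducible quartics, and the resulting complete list.

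The second section fixes notation and states our hypothesis. In the third section we derive a criterion for solvability, construct the solvable families and state the main result. The fourth section proves that there are no other families. The fifth section applies the result to particular coefficients, and the last section summarizes.

\head{II. NOTATION, CONVENTIONS AND BACKGROUND}

We use the Dirac representation and set $\alpha_j=\gamma^0\gamma^j$, $\beta=\gamma^0$ and $\Sigma_j=\gamma_5\alpha_j$. Plane waves of mass $m>0$ in the minimal SME obey $(\Gamma^\nu p_\nu-M)\psi=0$, where
\begin{align}
\Gamma^\nu&=\gamma^\nu+c^{\mu\nu}\gamma_\mu+d^{\mu\nu}\gamma_5\gamma_\mu+e^\nu+if^\nu\gamma_5+\tfrac12g^{\lambda\mu\nu}\sigma_{\lambda\mu},\\
M&=m+a_\mu\gamma^\mu+b_\mu\gamma_5\gamma^\mu+\tfrac12H_{\mu\nu}\sigma^{\mu\nu}.
\end{align}
The individual coefficients are not needed again until Section V, and their letters are reused in the meantime. Fix an observer frame in which $W=\gamma^0\Gamma^0$ is positive definite. As in \cite{kle}, the dispersion relation is then $\chi=0$, where
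\begin{equation}
\chi=\det(p_0-\cH),\qquad \cH(\vec p)=W^{-1/2}\gamma^0(\Gamma^jp^j+M)W^{-1/2}.
\end{equation}
The Hamiltonian $\cH$ is Hermitian and affine in $\vec p$. Every such matrix function occurs if we allow a pseudoscalar mass and traces in $c^{\mu\nu}$ and $d^{\mu\nu}$, all of which are Lorentz invariant.

Let $\cH_0=\vec\alpha\cdot\vec p+\beta m$. We call $\cH$ {\it admissible} if, for some $\theta<1$,
\begin{equation}
\|\cH(\vec p)-\cH_0(\vec p)\|\le\theta\sqrt{\vec p^{\,2}+m^2}\quad\text{for all }\vec p \label{adm}
\end{equation}
in operator norm. This holds whenever the dimensionless coefficients are small and the others are small compared with $m$. We assume it throughout.

It is convenient to homogenize. Put $x=(p^1,p^2,p^3,x_4)\in\R^4$ and multiply the constant term of $\cH$ by $x_4/m$. Then $\cH(x)$ is linear in $x$, the physical Hamiltonian is recovered at $x_4=m$, and (\ref{adm}) becomes $\|\cH-\cH_0\|\le\theta|x|$. The eigenvalues of $\cH_0$ are $\pm|x|$, so
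\begin{equation}
\cH(x)\text{ has two positive and two negative eigenvalues for all }x\ne0. \label{gap}
\end{equation}
Unless stated otherwise, ``linear'' means linear in $x$.

We call $\cH$ {\it solvable} if the four roots $p_0$ of $\chi$ lie in a field obtained from $\C(p^1,p^2,p^3)$ by successively adjoining square roots. We call $\chi$ {\it biquadratic} if it is even in $E=p_0-\frac14\tr\cH$, and {\it reducible} if it is a product of two nonconstant polynomials in $(p_0,x)$.

Following \cite{cmm}, a {\it quaternionic matrix} $\hat y$ is a real combination of $1,i\sigma_1,i\sigma_2,i\sigma_3$. These matrices are closed under products and transposition, and they include $SU(2)$. They satisfy $\hat y^\dagger=\adj\hat y$ and $\hat y\hat y^\dagger=|y|^2$, where $\adj$ is the adjugate and $|y|^2=\det\hat y$. We write $J=i\sigma_2$.

Two elementary facts will be used repeatedly.
\begin{itemize}
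\item[(F1)] If $l_1,\dots,l_n$ are independent linear forms and $\sum m_jl_j=0$ with $m_j$ linear, then $m_j=\sum c_{jk}l_k$ for a constant antisymmetric matrix $c$.
\item[(F2)] A matrix of rank one over a unique factorization domain can be written $fvw^T$, where $f$ is a scalar and the vectors $v,w$ are {\it primitive} (their entries have no common factor). The vectors are unique up to units. If the entries of the matrix are homogeneous of one degree, so are those of $v$ and those of $w$.
\end{itemize}

\head{III. DISPERSION RELATION USING BIVECTORS}

Set $\alpha_4=\beta$ and $\alpha_5=i\beta\gamma_5$, so that $\alpha_1,\dots,\alpha_5$ are anticommuting Hermitian involutions. Let $e_1,\dots,e_6$ be the standard basis of $\R^6$, write $e_{ab}=e_a\wedge e_b$, and define
\begin{equation}
\rho(e_{a6})=\alpha_a,\qquad \rho(e_{ab})=-i\alpha_a\alpha_b\qquad(a,b\le5,\ a\ne b).
\end{equation}
Up to a constant factor, $\rho$ is a half-spin representation of $so(6)$. It identifies $\Lambda^2\R^6$ with the traceless Hermitian matrices and turns rotations into unitary conjugations. Thus
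\begin{equation}
\cH(x)=\tfrac14\tr\cH(x)+\rho(A(x))
\end{equation}
for a unique linear bivector $A(x)$. For $\cH_0$ we have $A=x\wedge e_6$.

At each $x$ a rotation brings $A$ to the form $s_1e_{12}+s_2e_{34}+s_3e_{56}$. The matrices $\rho(e_{12}),\rho(e_{34}),\rho(e_{56})$ are commuting traceless involutions with product $1$. The roots $E$ are therefore $\pm s_1\pm s_2\pm s_3$, with an even number of minus signs. Introduce the polynomials
\begin{equation}
r_1=|A|^2=\sum_is_i^2,\qquad r_2=\tfrac14|A\wedge A|^2=\sum_{i<j}s_i^2s_j^2,\qquad P=\operatorname{Pf}A=s_1s_2s_3,
\end{equation}
where $A\wedge A\wedge A=6P\,e_1\wedge\dots\wedge e_6$. Then
\begin{equation}
\chi=E^4-2r_1E^2-8PE+r_1^2-4r_2. \label{chi}
\end{equation}
The $s_i^2$ are the roots of the classical resolvent cubic
\begin{equation}
R(z)=z^3-r_1z^2+r_2z-P^2. \label{res}
\end{equation}

Suppose that $\cH$ is solvable. Each $2s_i$ is a sum of two roots $E$, so $R$ has a root in an extension of $\C(\vec p)$ whose degree is a power of two. The cubic is therefore reducible over $\C(\vec p)$. Since it is monic, it has a polynomial root. For real $\vec p$ this root lies between $0$ and $r_1$, so it is real and of degree at most two. Homogenizing, we obtain a real quadratic form $q$ with
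\begin{equation}
R(q(x))=0,\qquad q(x)\ge0\qquad\text{for all }x. \label{crit}
\end{equation}
Conversely, (\ref{crit}) implies solvability. If $q\equiv0$, then $P\equiv0$, the quartic is biquadratic, and
\begin{equation}
E^2=r_1\pm2\sqrt{r_2}. \label{biq}
\end{equation}
If $q\not\equiv0$, put $r=r_1-q$. Then $r_2=qr+P^2/q$, and Ferrari's method gives
\begin{equation}
\chi=(E^2+q-r)^2-\frac{4(qE+P)^2}{q},\qquad E=\varsigma\sqrt q\pm\sqrt{r+2\varsigma P/\sqrt q},\quad\varsigma=\pm1. \label{ferrari}
\end{equation}

The problem is to find all $\cH$ satisfying (\ref{crit}). We first construct three kinds of solution.

\case{Type B (biquadratic)}

Let $u,u_i,v_i\in\R^6$ be constant, let $y,y_i$ be linear with values in $\R^6$, and let $k_{ij},l_{ij}$ be real linear forms. Consider the bivectors
\begin{itemize}
\item[(B1)] $A(x)\in\Lambda^2U$, for a fixed five-dimensional subspace $U\subset\R^6$;
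\item[(B2)] $A=y_1\wedge u_1+y_2\wedge u_2$;
\item[(B3)] $A=y\wedge u+A'$, with $A'(x)\in\Lambda^2U$ for a fixed three-dimensional subspace $U$;
\item[(B4)] $A=\sum_{1\le i<j\le3}\big[k_{ij}(u_i\wedge u_j+\eta\,v_i\wedge v_j)+l_{ij}(u_i\wedge v_j+v_i\wedge u_j)\big]$, with $\eta\in\{0,1,-1\}$.
\end{itemize}
In each case $P\equiv0$, so the energies are given by (\ref{biq}). This is clear for B1. A bivector on a three-dimensional space is decomposable, so B2 and B3 are sums of two decomposable bivectors. For any real $\eta\neq0$, B4 is a sum of two complex bivectors, supported on the spans of the $u_i+\sqrt\eta\,v_i$ and of the $u_i-\sqrt\eta\,v_i$. Both are decomposable, and the case $\eta=0$ follows by continuity.

\case{Type C (conserved operator)}

Let $V(x)\not\equiv0$ be linear, Hermitian and traceless, with $V^2=v(x)$ a scalar. Examples are $\vec\Sigma\cdot\vec p$ and $\cH_0$. Consider
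\begin{equation}
\cH(x)=\{V(x),G\}+K(x), \label{typeC}
\end{equation}
where $G$ is a constant Hermitian matrix and $K$ is linear and Hermitian, with $[K(x),V(x')]=0$ for all $x,x'$. Then $\cH$ commutes with $V$, and hence with the rank two projectors $\Pi=\frac12(1+\varsigma V/\sqrt v)$. Diagonalizing the two blocks gives
\begin{equation}
p_0=\tfrac12\tr(\Pi\cH)\pm\sqrt{\tfrac12\tr(\Pi\cH^2)-\tfrac14[\tr(\Pi\cH)]^2}.
\end{equation}

\case{Type S (scalar block)}

Suppose that in some constant orthonormal spinor basis
\begin{equation}
\cH(x)=t(x)+\begin{pmatrix}K(x)&D\hat y(x)\\ \hat y(x)^\dagger D&0\end{pmatrix},\qquad D=\diag(\xi,\xi^{-1}). \label{typeS}
\end{equation}
Here $\xi>0$ is constant, while the real scalar $t$, the Hermitian matrix $K$ and the quaternionic matrix $\hat y$ are linear. With $\mu=p_0-t$ we have $\chi=\det(\mu^2-\mu K-|y|^2D^2)$. We impose one of the conditions
\begin{equation}
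\text{(S1)}\ \ \xi=1,\qquad\text{(S2)}\ \ K_{11}=-\epsilon\,\xi^2K_{22}\ \text{ with }\epsilon=\pm1,\qquad\text{(S3)}\ \ K_{12}=0.
\end{equation}
For S3 the quartic is reducible:
\begin{equation}
\chi=(\mu^2-K_{11}\mu-\xi^2|y|^2)(\mu^2-K_{22}\mu-\xi^{-2}|y|^2). \label{shells}
\end{equation}
For S2, and for S1 with $\epsilon=-1$, the coefficient of $\mu$ in $\chi$ is $-\epsilon|y|^2\tr K$. The substitution $\nu=\mu+\epsilon|y|^2/\mu$ then reduces $\chi=0$ to two successive quadratics,
\begin{equation}
\nu^2-\nu\tr K+\det K-(\xi+\epsilon\xi^{-1})^2|y|^2=0,\qquad\mu^2-\nu\mu+\epsilon|y|^2=0.
\end{equation}

\medskip
Our main result is that these constructions are exhaustive.

\medskip
\noindent{\bf Theorem.} {\it Let $\cH$ be admissible.
\begin{itemize}
\item[(i)] $\cH$ is solvable if and only if it is of type B1, B2, B3, B4, C, S1, S2 or S3.
\item[(ii)] $\chi$ is biquadratic if and only if $\cH$ is of type B1, B2, B3 or B4.
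\item[(iii)] $\chi$ is reducible if and only if $\cH$ is of type S3.
\end{itemize}}

The types overlap, and we do not describe their intersections. Sufficiency has just been shown, so only necessity remains.

\head{IV. COMPLETENESS OF THE CLASSIFICATION}

Let $\cH$ be solvable and let $q$ satisfy (\ref{crit}). If $P\not\equiv0$, then $q\not\equiv0$ and $q$ divides $P^2$. Being semidefinite, $q$ is either the square of a real linear form $k$ or irreducible over $\R$. In the first event $k$ divides $P$, and (\ref{ferrari}) exhibits $\chi$ as a difference of squares of polynomials. In the second event $q$ divides $P$.

It therefore suffices to treat three cases: $P\equiv0$; $\chi$ reducible; and $P=q\ell$ with $\ell$ a nonzero linear form. The first two also give (ii) and (iii).

\case{$P\equiv0$}

Write $A=y(x)\wedge e_6+B(x)$ with $y\in\R^5$ and $B\in\Lambda^2\R^5$. By (\ref{adm}),
\[
\sum_{a\le4}x_ay_a=\tfrac14\tr(\cH\cH_0)\ge(1-\theta)|x|^2,
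\]
so $y$ is injective. The condition $P\equiv0$ and the forms B1--B4 are all preserved by $GL(6,\R)$. We may therefore change the basis of $\R^5$ so that $y(x)=x$. Then
\begin{equation}
A=x\wedge e_6+Yx\wedge e_5+\Omega(x), \label{normal}
\end{equation}
where $Y$ is a real $4\times4$ matrix and $\Omega(x)\in\Lambda^2\R^4$ is linear. The condition $P\equiv0$ becomes
\begin{equation}
x\wedge Yx\wedge\Omega(x)=0. \label{syz}
\end{equation}
Redefining $e_6$ and $e_5$ allows us to shift $Y$ by a real scalar and to rescale it. We sort the possibilities by the invariant factors of $Y$.

If there are four invariant factors, we may take $Y=0$, and $A$ is of type B1. If there are three, we may take $Y$ of rank one, $Yx=\varphi(x)w$. Applying (F1) to the coordinates on $\R^4/\R w$, we find from (\ref{syz}) that $\Omega=x\wedge c+w\wedge z(x)$, with $c$ constant and $z$ linear. Then $A=x\wedge(e_6+c)+w\wedge(z+\varphi e_5)$ is of type B2.

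Otherwise the invariant factors are $f_2\mid f_1$, where we allow $f_2=1$. We bound the number of solutions of (\ref{syz}), which is a linear equation for $\Omega$. Let $T$ act on linear forms by $(T\varphi)(x)=\varphi(Yx)$. The components of $x\wedge Yx$ span the quadrics $(T\varphi)\psi-\varphi(T\psi)$. Let $I$ be the ideal that they generate. As $\Omega$ runs over its $24$-dimensional space, the left side of (\ref{syz}) runs over the cubics in $I$.

Modulo $I$, the operator $T$ can be moved from one factor of a product to another. Choose cyclic generators $\varphi,\psi$ for $T$ with annihilators $f_1,f_2$. Modulo $I$, the $20$-dimensional space of cubics is then spanned by
\[
(T^i\varphi)\varphi^2\quad(0\le i<\deg f_1),\qquad (T^j\psi)\varphi^2,\ \ (T^j\psi)\varphi\psi,\ \ (T^j\psi)\psi^2\quad(0\le j<\deg f_2).
\]
There are $4+2\deg f_2$ of these. Hence the solutions of (\ref{syz}) form a space of dimension at most $8+2\deg f_2$.

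We now exhibit that many solutions. For constant $c,d\in\R^4$,
\begin{equation}
\Omega=x\wedge c+Yx\wedge d \label{triv}
\end{equation}
is a solution. Suppose that it vanishes identically and $d\ne0$. Wedging with $d$ gives $c=\lambda d$, so $Y+\lambda$ has rank at most one, which has been excluded. Thus (\ref{triv}) supplies eight independent solutions.

If $\deg f_2=0$ there are no others, and $A=x\wedge(e_6+c)+Yx\wedge(e_5+d)$ is of type B2.

If $\deg f_2=1$, shift $Y$ so that it has rank two, and let $\omega$ span $\Lambda^2(\im Y)$. Then $l(x)\omega$ is a solution for every linear form $l$. Suppose it has the form (\ref{triv}) and $l$ is not zero on $\ker Y$. Then $x\wedge c=l(x)\omega\ne0$ for generic $x\in\ker Y$, so $\ker Y=\im Y$. This gives $Y^2=0$, contrary to $\deg f_1=3$. We have therefore gained two further solutions, and the bound is attained. Consequently
\[
A=x\wedge(e_6+c)+\big[Yx\wedge(e_5+d)+l(x)\omega\big],
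\]
which is of type B3 with $U=\im Y+\R(e_5+d)$.

If $\deg f_2=2$, shift and rescale so that $Y^2=\eta\in\{0,\pm1\}$. Choose the basis of $\R^4$, and the corresponding coordinates $x_a$, so that $e_1=Ye_3$ and $e_2=Ye_4$. Add to (\ref{triv}) the terms
\begin{equation}
k(x)(e_{12}+\eta e_{34})+l(x)(e_{14}+e_{32}). \label{extra}
\end{equation}
The resulting $A$ is of type B4, with $(u_i)=(e_1,e_2,e_6+c)$, $(v_i)=(e_3,e_4,e_5+d)$ and
\[
(k_{12},k_{13},k_{23})=(k,x_1,x_2),\qquad(l_{12},l_{13},l_{23})=(l,x_3,x_4).
\]
In particular it solves (\ref{syz}). To count these solutions, let $k,l$ depend on $x_1,x_2$ only, and suppose that the sum of (\ref{triv}) and (\ref{extra}) vanishes. Evaluation at $e_3$ puts $c,d$ in the span of $e_1,e_3$, and evaluation at $e_4$ puts them in the span of $e_2,e_4$. Hence $c=d=0$ and $k=l=0$. This gives twelve independent solutions, so the bound is again attained. Statement (ii) follows.

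\case{$\chi$ reducible}

Take a proper factor of $\chi$, monic in $p_0$. It is homogeneous, and its coefficients are real because its roots are real for real $x$. By (\ref{gap}) its number of positive roots is constant on the connected set $x\neq0$. Replacing $x$ by $-x$ shows that it has equally many negative roots. Hence $\chi=Q_1Q_2$ with
\[
Q_i=p_0^2-l_ip_0-n_i,
\]
where $l_i$ is linear and $n_i$ is positive definite. Each $Q_i$ is thus a quadratic form of rank five.

If $Q_1=Q_2$, then $(\cH-l_1/2)^2=n_1+l_1^2/4$. In coordinates that are orthonormal for this form, the coefficients of $\cH-l_1/2$ are four anticommuting Hermitian involutions. Such a set is unique up to unitary equivalence, so $\cH$ has the form (\ref{typeS}) with $K=0$ and $\xi=1$.

Let $Q_1\ne Q_2$. The coordinate ring of a nondegenerate complex quadric cone in five variables has unique factorization \cite[Ex.~II.6.5]{hartshorne}. Over the ring $\C[p_0,x]/(Q_1)$, the matrix $\adj(p_0-\cH)$ has rank one, since the determinant of $p_0-\cH$ vanishes and the trace of the adjugate, $Q_2\,\partial Q_1/\partial p_0$, does not. Write the adjugate as $fvw^T$ using (F2).

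Its entries are cubic, and hermiticity gives $\deg v=\deg w$, so $\deg v\le1$. The vector $(p_0-\cH)v$ is a nonzero multiple of $Q_1$. Therefore $\deg v=1$ and $(p_0-\cH)v=Q_1a_1$ with $a_1\ne0$ constant. Comparing powers of $p_0$ gives the case $i=1$ of
\begin{equation}
(\cH^2-l_i\cH-n_i)a_i=0, \label{cyclic}
\end{equation}
and the same argument gives a constant vector $a_2\neq0$.

For generic $x$ the two quadratics have no common root. Thus $a_1$ and $\cH a_1$ are orthogonal to $a_2$ and $\cH a_2$, and by continuity this holds for all $x$. In an orthonormal basis beginning with multiples of $a_1,a_2$,
\[
\cH=\begin{pmatrix}k_1&0&z_1^\dagger\\0&k_2&z_2^\dagger\\z_1&z_2&K'\end{pmatrix},\qquad z_2^\dagger z_1=0,
\]
with $z_i\in\C^2$. Equation (\ref{cyclic}) now says
\[
K'z_i=t_iz_i,\qquad Q_i=(p_0-k_i)(p_0-t_i)-|z_i|^2,\qquad\text{where }t_i=l_i-k_i.
\]
Since $Q_i$ has rank five, $|z_i|^2$ has rank at least three. The two components of $z_i$ are therefore linearly independent over $\C$.

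By (F1), $K'-t_1=u(Jz_1)^T$ for a constant vector $u$. This matrix is Hermitian and $z_1$ does not have a constant direction, so $u=0$ and $K'=t_1$. Again by (F1), $\bar z_2=cJz_1$ for a constant $c\ne0$. Changing the phase of $a_2$ gives $z_2=-|c|J\bar z_1$. The matrix with columns $z_1$ and $-J\bar z_1$ is quaternionic. Hence $\cH$ is of type S3 with $t=t_1$ and $\xi=|c|^{-1/2}$. This proves (iii).

\case{$P=q\ell\not\equiv0$}

Define
\begin{equation}
\cM=\rho(A)+\ell,\qquad Q=\ell^2+q-r.
\end{equation}
The matrix $\cM$ differs from $\cH$ by a scalar. By (\ref{ferrari}),
\begin{equation}
\det(\mu-\cM)=(\mu^2-2\ell\mu+Q)^2-4q\mu^2, \label{charM}
\end{equation}
and in particular
\begin{equation}
\det\cM=Q^2,\qquad\tr\cM=4\ell,\qquad\tr\adj\cM=Q\tr\cM. \label{ids}
\end{equation}

Suppose that $Q(x)=0$ at a real $x\ne0$. Then zero is a multiple root of (\ref{charM}). By (\ref{gap}), $\cM(x)$ must be semidefinite of rank two, and so $\ell(x)\ne0$. It follows that $Q$ is definite on the hyperplane $\ell=0$. Thus $Q$ is definite, semidefinite of rank three, or of Lorentzian signature. In each event it is irreducible over $\C$. The argument now divides according to whether $Q$ is a factor of every entry of $\adj\cM$.

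\case{$P=q\ell\not\equiv0$, and $Q$ divides $\adj\cM$}

The matrix $\cN=Q^{-1}\adj\cM$ is linear and Hermitian, and equals $Q\cM^{-1}$ where $Q\ne0$. Put
\[
V=\tfrac12(\cM+\cN)-\ell.
\]
Then $V$ commutes with $\cH$, and it is traceless by (\ref{ids}). Applying the Cayley--Hamilton theorem to (\ref{charM}) and dividing by $\cM^2$ gives $V^2=q$.

It remains to derive (\ref{typeC}). Choose coordinates $x=(u_1,\dots,u_n,x')$ with $q=\sum u_i^2$. Then $V=\sum u_i\Lambda_i$, where the $\Lambda_i$ are anticommuting Hermitian involutions. Write $\cH=\sum u_i\cH_i+K(x')$. The identity $[V,\cH]=0$ says that $K$ commutes with every $\Lambda_i$ and that
\begin{equation}
[\Lambda_i,\cH_j]+[\Lambda_j,\cH_i]=0. \label{comm}
\end{equation}
The maps $\pi_i(X)=\frac12(X+\Lambda_iX\Lambda_i)$ are commuting projections on the Hermitian matrices. For $i=j$, (\ref{comm}) shows that $X_i=\Lambda_i\cH_i$ is Hermitian and that $\pi_iX_i=X_i$. For $i\ne j$ it reads
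\[
2\Lambda_i\Lambda_j(\pi_iX_j-\pi_jX_i)=0.
\]

Consider one joint eigenspace of the $\pi_i$. The component of $X_i$ in it vanishes if $\pi_i=0$ there, and the components agree for all $i$ with $\pi_i=1$ there. Let $2G$ have this common component in each joint eigenspace, and zero component where every $\pi_i$ vanishes. Then $2\pi_iG=X_i$, so $\{\Lambda_i,G\}=2\Lambda_i\pi_iG=\cH_i$. Thus $\cH$ is of type C.

\case{$P=q\ell\not\equiv0$, and $Q$ does not divide $\adj\cM$}

We first show that, in a suitable constant orthonormal basis,
\begin{equation}
\cM=\begin{pmatrix}K&X\\X^\dagger&0\end{pmatrix} \label{block}
\end{equation}
with $2\times2$ blocks. The adjugate vanishes at the real zeros of $Q$, where $\cM$ has rank two. A polynomial vanishing on a real light cone is divisible by the equation of the cone. Hence $Q$ is not Lorentzian.

Suppose that $Q$ is semidefinite of rank three, with null vector $x_*$. Split spinor space into the image and the kernel of $\cM(x_*)$, so that $\cM(x_*)=\diag(K_*,0)$ with $K_*$ invertible. Let $K'(x)$ be the lower diagonal block of $\cM(x)$. The coefficients of $s^2$ in $\det\cM(x+sx_*)$ and $\tr\adj\cM(x+sx_*)$ are $\det K_*\det K'$ and $\det K_*\tr K'$. Both vanish by (\ref{ids}), because $Q(x+sx_*)=Q(x)$. Since $K'$ is Hermitian, $K'=0$. This gives (\ref{block}), with $X(x_*)=0$.

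Suppose next that $Q$ is definite. Identify $x$ with a quaternionic matrix $\hat x$ so that $Q=\pm\det\hat x$, and extend linearly to complex $x$. The cone $Q=0$ consists of the matrices $\hat x=\zeta\omega^T$ with $\zeta,\omega\in\C^2$. Complex conjugation of $x$ acts by $(\zeta,\omega)\mapsto(J\bar\zeta,J\bar\omega)$.

Over $\C[\zeta,\omega]$ the matrix $\adj\cM$ has rank one and bidegree $(3,3)$. Write it as $fvw^T$, so that $\cM v=0$ and $w^T\cM=0$ on the cone. Since $\cM(\bar x)=\cM(x)^\dagger$, we may take $w^T(\zeta,\omega)=v(J\bar\zeta,J\bar\omega)^\dagger$. The vectors $v$ and $w$ then have the same bidegree, which must be $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$. Bidegree $(0,0)$ would give a constant kernel vector of $\cM$, contrary to $\det\cM=Q^2$.

Bidegree $(1,1)$ is also impossible. In that case $v$ is linear in $x$, and $\cM v=Qa$ with $a\ne0$ constant. Multiplying by the adjugate gives $(\adj\cM)a=Qv$. The linear form $w^Ta$ therefore vanishes on the cone, and hence identically. In other words, $v(x)$ is orthogonal to $a$. Take the last basis vector along $a$, write $v=(l_1,l_2,l_3,0)^T$, and let $\cM'$ be the upper $3\times3$ block of $\cM$. Then $\cM'(l_1,l_2,l_3)^T=0$, and $Q$ lies in the ideal generated by the $l_j$. There are two possibilities.
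\begin{itemize}
\item If the $l_j$ are dependent, they vanish on a two-dimensional subspace of the cone. Such a subspace is obtained by fixing the direction of $\zeta$ or of $\omega$. The entries of $v$ then have a common factor, a contradiction.
\item If the $l_j$ are independent, (F1) places the entries of $\cM'$ in their span $L$, and hermiticity places them in $L\cap\bar L$. This space is spanned by at most three real forms, so $\cM'(x)=0$ at some real $x\ne0$. There $\det\cM=0$, although $Q$ is definite.
\end{itemize}

By symmetry we may now assume bidegree $(1,0)$. Then $v=Z\zeta$ and $w^T=(J\zeta)^TZ^\dagger$, where $Z$ is a constant $4\times2$ matrix of rank two. On the cone, $K'=Z^\dagger\cM Z$ satisfies $K'\zeta=0$ and $(J\zeta)^TK'=0$. The first equation gives $K'=z(\omega)(J\zeta)^T$ with $z$ linear in $\omega$, and the second gives $z=0$. The cone spans $\C^4$, so $K'\equiv0$. This establishes (\ref{block}) for definite $Q$ as well.

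We next determine $X$. From (\ref{ids}) and (\ref{block}), $|\det X|^2=Q^2$. Since $Q$ is irreducible, a change of phase of one basis vector gives $\det X=\epsilon Q\ge0$ with $\epsilon=\pm1$. The values of $X$ at real $x$ then form a real space on which the quadratic form $\det$ is positive definite. By Witt's theorem, an isometry of $\det$ on the complex $2\times2$ matrices carries this space into the quaternionic matrices. Every such isometry is a map $X\mapsto G_1XG_2$ with $G_i\in SL(2,\C)$, possibly composed with transposition. Consequently
\begin{equation}
X=G_1\hat y(x)G_2,\qquad G_1,G_2\in SL(2,\C),\qquad Q=\epsilon|y|^2.
\end{equation}

Block inversion of (\ref{block}) gives
\[
\adj\cM=\begin{pmatrix}0&\epsilon Q\adj X^\dagger\\ \epsilon Q\adj X&-F\end{pmatrix},\qquad F=(\adj X)K(\adj X^\dagger).
\]
Extend these polynomials to complex $x$. By hypothesis $F$ is not identically zero on the cone $Q=0$, while $\tr F=0$ there by (\ref{ids}). At a point of the cone, write $\hat y=\zeta\omega^T$, so that $\adj\hat y=(J\omega)(J\zeta)^T$. Then, for some scalar $\kappa$,
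\[
F=\kappa\,G_2^{-1}(J\omega)\omega^T(G_2^\dagger)^{-1},\qquad\tr F=\kappa\,\omega^T(G_2G_2^\dagger)^{-1}J\omega.
\]

The cone is irreducible and is not a linear space. On its dense subset $F\ne0$, the vector $\omega$ therefore takes infinitely many directions. The binary form $\omega^T(G_2G_2^\dagger)^{-1}J\omega$ must then vanish identically. This makes $G_2G_2^\dagger$ a scalar, so $G_2\in SU(2)$.

Write $G_1=U_1DU_2$ with $U_1,U_2\in SU(2)$ and $D=\diag(\xi,\xi^{-1})$. Absorb $U_2$ and $G_2$ into $\hat y$, and $U_1$ into the basis. The Hamiltonian now has the form (\ref{typeS}), and $\tr F=|y|^2(\xi^{-2}K_{11}+\xi^2K_{22})$. The last identity in (\ref{ids}) becomes
\[
(1+\epsilon\xi^2)(\xi^{-2}K_{11}+\epsilon K_{22})=0.
\]
If the first factor vanishes, $\cH$ is of type S1, and otherwise it is of type S2. The proof of the theorem is complete.

\head{V. SPECIAL CASES OF THE CLASSIFICATION}

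To return to Dirac matrices we use
\begin{equation}
\rho(e_{ij})=\epsilon_{ijk}\Sigma_k,\qquad\rho(e_{j4})=i\beta\alpha_j,\qquad\rho(e_{j5})=-\beta\Sigma_j,\qquad\rho(e_{45})=\gamma_5, \label{dict}
\end{equation}
where $i,j,k\le3$. The examples below are admissible when their parameters are small.

\case{The two families of \cite{cmm}}

Absorb the spin-independent coefficients into the momentum and mass, as in \cite{cmm}. The first family there retains $\vec b$, $d^{ij}$, $H^{0i}$ and $g^{0ij}$, which multiply $\vec\Sigma$ and $i\beta\vec\alpha$. By (\ref{dict}), this is (\ref{normal}) with $Y=0$, which is of type B1. The second family retains $b^0$, $d^{0i}$, $H^{ij}$ and $g^{ijk}$, which multiply $\gamma_5$ and $\beta\vec\Sigma$. This is (\ref{normal}) with $\Omega=0$, which is of type B2.

The partition of the coefficients thus reflects the fact that the Pfaffian $x\wedge Yx\wedge\Omega$ is bilinear in $Y$ and $\Omega$. Each half also has a symmetry that reverses the energy at fixed momentum. From (\ref{dict}),
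\begin{equation}
\alpha_2\cH^*\alpha_2=-\cH\quad\text{if }Y=0,\qquad\quad\alpha_5\cH\alpha_5=-\cH\quad\text{if }\Omega=0.
\end{equation}
This answers the question raised in \cite{cmm}.

\case{A biquadratic relation without such a symmetry}

For $\lambda\ne0$ consider
\begin{equation}
\cH=\cH_0+\lambda\big[p^3\Sigma_3+ip^1\beta\alpha_3-\beta(p^1\Sigma_1+p^2\Sigma_2)\big], \label{ex}
\end{equation}
where the superscripts label components of $\vec p$. Here $A=A_1+A_2$, with
\[
A_1=(x_1e_1+x_2e_2)\wedge(e_6+\lambda e_5)+\lambda x_3e_{12},\qquad A_2=(x_3e_3+x_4e_4)\wedge e_6+\lambda x_1e_{34}.
\]
These bivectors are supported on complementary three-dimensional spaces, so $\cH$ is of type B4 with $\eta=1$. It contains both $\vec\Sigma$ and $\beta\vec\Sigma$ terms. The alternative $\vec\epsilon=\pm\vec\delta$, stated in \cite{cmm} to be necessary for the linear coefficient to vanish, is therefore not necessary.

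Let $N$ be the dimension of the span of the values of $A\wedge A$. For types B1, B2 and B3 these values lie in $\Lambda^4U$, $u_1\wedge u_2\wedge\Lambda^2\R^6$ and $u\wedge\R^6\wedge\Lambda^2U$, so $N$ is at most $5$, $6$ and $7$ respectively. For (\ref{ex}) the components of $A\wedge A$ are proportional to the products of $x_1,x_2,x_3$ with $x_3,x_4,x_1$. These are eight distinct monomials, so $N=8$, and (\ref{ex}) belongs to none of the first three types. The canonical form of Section III shows that the traceless part of $\rho(A)^2$ is $\rho$ applied to the Hodge dual of $A\wedge A$. Hence the traceless parts of $\cH(x)^2$ also span eight dimensions.

Suppose that a constant unitary or antiunitary operator $\Theta$ satisfied $\Theta\cH\Theta^{-1}=-\cH$. The matrices $\cH(x)$ have no common proper invariant subspace. Indeed, by Section IV such a subspace would carry a $2\times2$ block with eigenvalues of opposite sign for all $x\ne0$, whereas the traceless part of the block vanishes at some $x\neq0$. Thus $\Theta^2$ is a scalar, and there are three possibilities.
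\begin{itemize}
\item If $\Theta$ is unitary, $\cH^2$ consists of two $2\times2$ blocks of equal trace, so $N\le6$.
\item If $\Theta$ is antiunitary with $\Theta^2=-1$, the traceless Hermitian matrices commuting with it span five dimensions, so $N\le5$.
\item If $\Theta$ is antiunitary with $\Theta^2=1$, then $i\cH$ is real and antisymmetric in some basis. By (\ref{gap}), the $4\times4$ Pfaffian would be definite on a four-dimensional space, although its signature is $(3,3)$.
\end{itemize}
Each is a contradiction. The spectrum of (\ref{ex}) is symmetric, but no constant operator reverses the Hamiltonian.

\case{Solvable relations with a linear term}

Taking $V=\cH_0$ in (\ref{typeC}) gives $\cH=\cH_0+\{\cH_0,G'\}$ with $G'$ an arbitrary Hermitian matrix. The spin-dependent terms obtained in this way are combinations of the familiar conserved polarization operators of the free Dirac equation \cite{st}. For instance, $G'=\frac12(\lambda\gamma_5+\vec w\cdot\vec\Sigma)$ gives
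\[
\cH=\cH_0+\lambda\,\vec\Sigma\cdot\vec p+(\vec w\cdot\vec p)\gamma_5+m\beta\,\vec\Sigma\cdot\vec w.
\]
With $E_0^2=\vec p^{\,2}+m^2$ we have $q=E_0^2$ and $P=\lambda E_0^2\,\vec w\cdot\vec p$, so
\begin{equation}
p_0=\varsigma E_0\pm\sqrt{\lambda^2\vec p^{\,2}+(\vec w\cdot\vec p)^2+m^2\vec w^{\,2}+2\varsigma\lambda E_0\,\vec w\cdot\vec p}.
\end{equation}

A sixteen-parameter family of type S1 is
\[
\cH=\cH_0+(1+i\beta\gamma_5)(k_0+\vec k\cdot\vec\Sigma),
\]
where $k_0$ and $\vec k$ are arbitrary real affine functions of $\vec p$. The block form (\ref{typeS}) appears when $\alpha_5$ is diagonalized. Here $P=k_0\vec k^{\,2}$, and
\begin{equation}
p_0=k_0+\varsigma|\vec k|\pm\sqrt{(k_0+\varsigma|\vec k|)^2+\vec p^{\,2}+m^2}.
\end{equation}
The condition $P\equiv0$ is unchanged by constant spinor transformations and by linear redefinitions of $x$. When $P\not\equiv0$, neither example can be carried by these operations into the families of \cite{cmm}.

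\case{Two quadratic mass shells}

By (iii), a reducible dispersion relation always has the form (\ref{shells}). Its factors satisfy
\begin{equation}
\xi^{-2}Q_1-\xi^2Q_2=\mu\big[(\xi^{-2}-\xi^2)\mu-\xi^{-2}K_{11}+\xi^2K_{22}\big].
\end{equation}
The two spin states therefore cannot be given arbitrary quadratic mass shells: a linear combination of the two quadrics must split into linear factors. The choice $K=0$ gives $\mu=\pm\xi^{\pm1}|y|$, a massive analogue of the birefringent fermions of \cite{kennett}. The corresponding question for electromagnetic media with two light cones was studied in \cite{dahl}.

\case{Only $b^\mu$ and $H^{\mu\nu}$ nonzero}

Now $A=x\wedge e_6+(x_4/m)B$ with $B\in\Lambda^2\R^5$ constant, so $P$ is $x_4^2$ times a linear form. Suppose that $P\not\equiv0$ and that $\cH$ is solvable. Since $q$ divides $P^2$, it is the square of a linear form. At $x_4=0$ the roots of $R$ are $\vec p^{\,2},0,0$, so $q$ is a multiple of $x_4^2$. At $x_4=m$, the cubic (\ref{res}) must therefore have a constant root $z>0$, and $\chi$ is reducible.

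For $b^\mu$ alone, $\cH=\cH_0+\vec\Sigma\cdot\vec b-b_0\gamma_5$. We find $P^2=b_0^2(\vec b\cdot\vec p)^2$ and
\[
R(z)=(z-b_0^2)\big[(\vec b\cdot\vec p)^2-z\vec p^{\,2}\big]+z(z-\vec b^{\,2})(z-m^2-b_0^2).
\]
A constant positive root requires $z=b_0^2=\vec b^{\,2}$. Hence this model is solvable exactly when $b_0=0$, $\vec b=0$, or $b^\mu$ is lightlike.

For $H^{\mu\nu}$ alone, put $H^i=H^{0i}$, $h^i=\frac12\epsilon^{ijk}H^{jk}$ and $\vec n=\vec h\times\vec H$. Then $P^2=(\vec n\cdot\vec p)^2$, and
\[
r_1=\vec p^{\,2}+m^2+\vec h^{\,2}+\vec H^{\,2},\qquad r_2=(\vec p\times\vec h)^2+(\vec p\times\vec H)^2+m^2\vec h^{\,2}+\vec n^{\,2}.
\]
Let $\vec n\ne0$. For $\vec p\perp\vec n$, the terms of $R(z)=0$ quadratic in $\vec p$ give
\[
(\vec h\cdot\vec p)^2+(\vec H\cdot\vec p)^2=(\vec h^{\,2}+\vec H^{\,2}-z)\vec p^{\,2}.
\]
This forces $\vec h$ and $\vec H$ to be orthogonal and of equal length. In that event substitution shows that $z=\vec h^{\,2}$ is a root. Hence this model is solvable exactly when $\vec h\times\vec H=0$ or both Lorentz invariants of $H^{\mu\nu}$ vanish. For both models, the solvable cases already in use \cite{ck,kr,cmm} are the only ones.

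\head{VI. SUMMARY}

We have classified the admissible Hamiltonians of the minimal SME whose energies can be written with square roots. Representing the Hamiltonian by a bivector in six dimensions reduces the problem to finding a quadratic form among the roots of the resolvent cubic. A vanishing Pfaffian leads to four biquadratic types. Otherwise the Hamiltonian either commutes with an operator linear in momentum and mass whose square is a scalar, or has one of three forms with a scalar block. One of these three forms accounts for every factorization into two quadratic mass shells. Outside the list, no solution by square roots exists.

Solvability refers to a chosen time direction, and the theorem applies separately in each frame where (\ref{adm}) holds. Reducibility is independent of the frame. The proof uses the separation of positive and negative energies, so it does not cover massless fermions, coefficients large enough to close the gap, or operators of higher dimension. It would be useful to extend the list to the gapless regime relevant to semimetals, and to determine which of the types C and S admit classical Lagrangians in closed form.

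\renewcommand{\refname}{\normalsize REFERENCES}
\end{document}
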